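# A smaller template bank for sub-solar mass compact binary mergers with proven worst-case coverage

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for sub-solar mass (SSM) binaries in the fourth LIGO-Virgo-KAGRA observing run use banks of 2.3 to 3.5 million templates, whose coverage is tested with simulated signals. We construct smaller banks for the same masses and spins and prove that they cover every aligned-spin TaylorF2 signal in that space. The templates carry a fixed, tapered frequency weight on 31–398 Hz. This makes their placement independent of the noise spectrum, which enters the guarantee only through an efficiency factor $\kappa$. If $\kappa\ge1.028$, a bank of at most $1.36\times10^6$ templates recovers at least 96.5% of the optimal 45–1024 Hz signal-to-noise ratio (SNR) of every signal. The GstLAL bank with this design target has 3,452,006 templates. Targets of 97%, 97.5% and 99% need at most 1.54, 1.72 and 2.88 million templates. For the low-latency space, $2.2\times10^5$ templates suffice at 97%, compared with 1,069,651. We verify the condition on $\kappa$ for a family of analytic spectra, one of which reproduces the low-frequency SNR loss reported for the fourth observing run.

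## I. Introduction

Since GW150914 [1], matched filtering has been the main method for finding compact binary mergers. A merger with a component below $1\,M_\odot$ would point to an unconventional origin, such as primordial black holes. The LIGO-Virgo-KAGRA Collaboration (LVK) has searched the same SSM parameter space in its third and fourth observing runs (O3 and O4) [2–4]. These signals are long, so the searches are limited by the size of their template banks.

The O3 searches shared a geometric bank of about 1.9 million templates [2]. For O4, Hanna et al. [5] extended the binary-tree algorithm `manifold` [6] to low masses by resampling unstable metrics and padding the boundary. Their bank has 3,452,006 templates at a nominal minimal match of 0.965. The most recent LVK search also used geometric banks of over 2.3 million templates at 0.97 (MBTA) and 2.6 million at 0.975 (PyCBC) [4]. All were placed with a cutoff of 45 Hz or higher. Other recent work enlarges the space to include tides [7] or lowers the filtering cost per template [8].

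We build on several known ideas. Metric placement is due to Owen and Sathyaprakash [9]. Flat coordinates formed from phase coefficients were developed in Refs. [10–12], and Roulet et al. [12] allow templates that are not physical waveforms. Hexagonal placement is standard [13]. Keppel [14] showed that the low-frequency cutoff and the minimal match should be chosen together, and Soni and Nitz [15] used a coarse 35 Hz bank in a hierarchical SSM search. Our contributions are a filter shape that separates the noise from the geometry exactly, and an enclosure of the whole SSM signal family in thirteen thin slabs. We know of no earlier SSM bank with a proven worst-case guarantee.

Section II motivates the construction, Sec. III gives the design, Sec. IV the methods and Sec. V the results. Appendices A and B contain the arithmetic, and Appendix C treats the low-latency bank. All our numbers are hand evaluations of explicit formulas. We have not generated a bank or run simulations.

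## II. Motivation

First, simulations do not control the worst case. Hanna et al. find matches of at least 97.42% for 90% of their simulated signals. These figures exclude their 128 s duration limit, which costs the lightest binaries nearly 16% of their SNR [5].

Second, banks are rebuilt when the noise power spectral density (PSD) changes [4,5]. With a fixed frequency weight, the same template phases serve every PSD.

Third, the 45–1024 Hz band uses templates inefficiently. Its upper part separates waveforms strongly but holds little SNR. Exchanging it for a tapered extension below 45 Hz gains enough SNR to permit a much coarser lattice.

## III. Design

We cover the offline space of Ref. [5]:

- detector-frame masses $m_1\in[0.2,10]\,M_\odot$ and $m_2\in[0.2,1]\,M_\odot$, with $q=m_1/m_2\in[1,10]$;
- independent aligned spins, with $|\chi_i|\le0.9$ for $m_i\ge0.5\,M_\odot$ and $|\chi_i|\le0.1$ otherwise.

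We write $M=m_1+m_2$, $\eta=m_1m_2/M^2$ and $s=(\mathcal M/M_\odot)^{-5/3}$, where $\mathcal M$ is the chirp mass.

Signals are $\tilde h=\mathcal A f^{-7/6}e^{-i\Psi}$. Here $\Psi$ is the 3.5 post-Newtonian (PN) TaylorF2 phase of Ref. [16], with spin-orbit terms through 3.5PN and quadratic spin terms at 2PN. It is written out in Appendix B.

Let $\rho_{45}$ be the optimal SNR of a signal in 45–1024 Hz. Our figure of merit is

$$\mathcal F=\max_{\rm templates}\rho/\rho_{45},$$

where $\rho$ is the SNR recovered after maximizing over time and phase. For a conventional bank on 45–1024 Hz, $\mathcal F$ is the fitting factor.

Fix $f_c=86.016$ Hz, so that $v\equiv(\pi Mf_c)^{1/3}=0.11\,(M/M_\odot)^{1/3}$. Define $r$, $z$ and a normalized weight $w$ by

$$r=(f_c/f)^{1/3}=1+0.4z,\qquad w(f)\,|df|=\tfrac34(1-z^2)\,|dz|,\qquad |z|\le1. \tag{1}$$

The weight is supported on 31.3–398.3 Hz. This band ends below the Schwarzschild innermost stable orbit frequency of every binary in the space. Given a PSD $S_n$, the template with phase $\Phi$ is

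$$\tilde g(f)=S_n(f)\,f^{7/6}\,w(f)\,e^{-i\Phi(f)}. \tag{2}$$

## IV. Methods

### A. Separating the noise from the geometry

We identify phases that differ by a time or phase shift, and use the Hilbert norm

$$\|\Psi\|^2=\min_{\alpha,\beta}\int w\,(\Psi-\alpha-\beta f)^2\,df .$$

The efficiency $\kappa$ of a PSD is defined by

$$\kappa^{-2}=IJ,\qquad I=\int w^2f^{7/3}S_n\,df,\qquad J=\int_{45}^{1024}\frac{f^{-7/3}}{S_n}\,df. \tag{3}$$

It can exceed one because the templates use frequencies below 45 Hz.

**Lemma 1.** If $\|\Psi-\Phi\|\le R\le\pi/2$, then $\rho\ge\kappa\cos(R)\,\rho_{45}$.

*Proof.* Choose the time and phase shifts that attain the norm, and call the remaining phase difference $\Delta$. The standard inner product gives

$$|(h|g)|=4\mathcal A\left|\int we^{i\Delta}df\right|,\qquad (g|g)=4I,\qquad \rho_{45}^2\le4\mathcal A^2J.$$

The last relation is an inequality because the signal may end before 1024 Hz. Hence $\rho/\rho_{45}\ge\kappa\int w\cos\Delta\,df$.

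Let $c(x)=\cos\sqrt x$ for $x\le\pi^2$ and $c(x)=-1$ beyond. This function is convex and nonincreasing, and $\cos\Delta\ge c(\Delta^2)$. Jensen's inequality gives $\int w\cos\Delta\,df\ge c(R^2)=\cos R$. ∎

No small-mismatch expansion is involved. If spectral lines of total weight $\zeta$ are notched out of the template, the same proof gives $\kappa(\cos R-\zeta)$, with the lines omitted from $I$.

### B. Phase coordinates

Up to time and phase shifts, every signal phase is a combination $\Psi=\sum_k\psi_ke_k$ of the eight functions in Table I.

Let $n$ be the unit vector along the part of $\ln r$ orthogonal to $r^5$ and $r^2$. Every phase decomposes as

$$\Psi=A\,r^5+B\,r^2+10^{-3}C\,n+\Psi_\perp, \tag{4}$$

with $\Psi_\perp$ orthogonal to $r^5$, $r^2$ and $n$. Thus $C$ is in milliradians. The metric in the first two coordinates is

$$\|Ar^5+Br^2\|^2=(0.71338A+0.16631B)^2+(0.032142B)^2. \tag{5}$$

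Appendix A derives Eq. (5) and Table I. These constants are computed once, so no metric has to be estimated during placement.

**Table I.** Coordinates of the PN functions. $D_k$ is an upper bound on $10^3\|(e_k)_\perp\|$.

| $k$ | $e_k$ | $A_k$ | $B_k$ | $C_k$ | $D_k$ |
|---|---|---|---|---|---|
| 0 | $r^5$ | 1 | 0 | 0 | 0 |
| 2 | $r^3$ | 0.1474 | 1.1786 | −1.935 | 0.25 |
| 3 | $r^2$ | 0 | 1 | 0 | 0 |
| 4 | $r$ | −0.0342 | 0.5516 | 0.932 | 0.05 |
| 5 | $\ln r$ | −0.0536 | 0.5436 | 1.856 | 0 |
| 6 | $r^{-1}$ | 0.0570 | −0.4646 | −2.400 | 0.11 |
| $\ell$ | $r^{-1}\ln r$ | −0.0515 | 0.3444 | 2.596 | 0.22 |
| 7 | $r^{-2}$ | 0.0822 | −0.5889 | −4.079 | 0.36 |

### C. Enclosing the signals

We divide the space into the zones $s\in[s_a,s_b]$ of Table II. Within each zone the signals lie close to a plane.

**Lemma 2.** For each zone, let $L=s_b-s_a+0.054$. There is a parallelogram $P$ in the space of phases with area at most $33.42\,LW$ and perimeter at most $2093L+0.34W$. Every signal phase in the zone lies within $H$ of the plane of $P$, and its orthogonal projection onto that plane lies within $0.05H$ of $P$.

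Appendix B constructs $P$ and proves the lemma.

**Table II.** Zones of the offline bank. The last column evaluates Eq. (6) at $R=1/3$.

| Zone | $[s_a,s_b]$ | $W$ | $H^2$ | $N/10^3$ |
|---|---|---|---|---|
| 1 | [0.22, 0.5] | 702 | 0.0445 | 47.3 |
| 2 | [0.5, 1] | 823 | 0.0350 | 79.7 |
| 3 | [1, 1.5] | 903 | 0.0294 | 81.3 |
| 4 | [1.5, 2.1] | 994 | 0.0333 | 110.6 |
| 5 | [2.1, 2.8] | 1073 | 0.0363 | 142.8 |
| 6 | [2.8, 3.5] | 1150 | 0.0417 | 164.7 |
| 7 | [3.5, 4] | 1124 | 0.0381 | 112.7 |
| 8 | (4, 4.7] | 985 | 0.0300 | 121.1 |
| 9 | [4.7, 5.8] | 919 | 0.0236 | 160.3 |
| 10 | [5.8, 6.9] | 816 | 0.0145 | 129.3 |
| 11 | [6.9, 8.88] | 766 | 0.0107 | 205.8 |
| 12 | [8.88, 13.3] | 153 | 0.0039 | 94.1 |
| 13 | [13.3, 18.5] | 122 | 0.0015 | 88.9 |

### D. Lattice placement and boundaries

Choose $R\in[0.22,0.35]$. In the plane of each zone, lay a hexagonal lattice with covering radius $a=\sqrt{R^2-H^2}$. Keep the lattice points within $a+0.05H$ of $P$, and use them as the phases $\Phi$ in Eq. (2). This rule fixes the boundary in advance, with no iterative padding.

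**Lemma 3.** For every lattice offset, each signal phase in the zone is within $R$ of a retained point. For some offset, the number of retained points is at most

$$N=12.87\,\frac{(s_b-s_a+0.058)(W+22)}{R^2-H^2}. \tag{6}$$

*Proof.* The lattice point nearest to the projection of a signal is within $a$ of that projection, so it is retained. By Pythagoras, its distance from the signal is at most $\sqrt{a^2+H^2}=R$.

Averaged over offsets, the number of lattice points in a region equals its area divided by the cell area $3\sqrt3a^2/2$. Since $a+0.05H\le1.002R\le0.351$, the retained region has area at most

$$33.42LW+0.351(2093L+0.34W)+\pi(0.351)^2\le33.42(L+0.004)(W+22).$$

The mean count is therefore at most $N$, and some offset does no worse than the mean. ∎

## V. Results

### A. Coverage and size

Combining the three lemmas gives the main result.

**Theorem.** For each $R\in[0.22,0.35]$ there is a set of template phases, independent of the PSD, whose size is at most the sum of Eq. (6) over Table II. For every PSD and every signal of Sec. III, the resulting bank achieves

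$$\mathcal F\ge\kappa\cos R .$$

**Table III.** Our banks and the O4 banks with the same design targets [4,5].

| $R$ | Proven $\mathcal F$ if $\kappa\ge1.028$ | Templates, at most | O4 bank |
|---|---|---|---|
| 0.35 | 0.965 | $1.36\times10^6$ | GstLAL: 3,452,006 |
| 1/3 | 0.970 | $1.54\times10^6$ | MBTA: over $2.3\times10^6$ |
| 0.32 | 0.975 | $1.72\times10^6$ | PyCBC: $2.6\times10^6$ |
| 0.27 | 0.990 | $2.88\times10^6$ | none |

The first bank is 2.5 times smaller than that of Hanna et al., and its guarantee includes the lightest binaries. The next two are about a third smaller than the latest geometric banks, and also smaller than the O3 bank.

Typical recovery is better than the worst case. Averaged over offsets, the squared in-plane distance to the nearest lattice point is $5a^2/12$. Applying Jensen's inequality again, every signal has mean $\mathcal F\ge\kappa\cos\sqrt{5a^2/12+H^2}$. This exceeds 0.99 for $R=1/3$ and $\kappa\ge1.028$.

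### B. The noise condition

The PSDs with $\kappa$ at least a given value form a convex cone. To see this, note that $\kappa$ is scale invariant, so we may normalize the linear functional $I$ to one. The condition is then an upper bound on the convex functional $J$.

Consider the family

$$S_n\propto\left[1+(f_a/f)^{8/3}\right]\left[1+(f/f_b)^{8/3}\right],\qquad f_b=1000\ {\rm Hz}. \tag{7}$$

Put $\xi=(f_a/f)^{4/3}$ and $b=(f_a/f_b)^{4/3}$. Let $\langle\cdot\rangle$ denote the average with density $\frac{15}{16}(1-z^2)^2$. Then

$$I=\tfrac12f_c^{4/3}\left[(1+b^2)\langle r^{-3}\rangle+(f_a/f_c)^{8/3}\langle r^5\rangle+(f_c/f_b)^{8/3}\langle r^{-11}\rangle\right],$$

$$J=\frac{3f_a^{-4/3}}{4(1-b^2)}\Big[\arctan\xi-b\arctan(\xi/b)\Big]_{f=1024}^{f=45}.$$

The moments are $\langle r^{-3}\rangle=1.15831$, $\langle r^5\rangle=1.23467$ and $\langle r^{-11}\rangle=4.98$. They give $\kappa=1.0297$ at $f_a=40$ Hz and $\kappa=1.0282$ at $f_a=72$ Hz. Equation (7) is affine in $f_a^{8/3}$, so $\kappa\ge1.028$ throughout $40\le f_a\le72$ Hz.

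The value $f_a=72$ Hz is chosen to mimic O4. A $0.2+0.2\,M_\odot$ signal has 128 s left at 73 Hz. For this PSD, raising the cutoff from 45 to 73 Hz loses 16% of the SNR, in agreement with the loss reported for the measured spectrum [5].

The guarantee changes in proportion to $\kappa$. For example, $f_b=\infty$ and $f_a=70$ Hz give $\kappa=1.022$, and the $R=1/3$ bank still achieves 0.965.

### C. Scope

- We have not evaluated $\kappa$ for a measured PSD. Doing so requires only the two integrals in Eq. (3).
- The theorem concerns TaylorF2, which MBTA and PyCBC use for placement. Hanna et al. use IMRPhenomD. For a signal with the same amplitude whose phase is within $\epsilon$ of our family, the triangle inequality gives $\mathcal F\ge\kappa\cos(R+\epsilon)$. We have not bounded $\epsilon$ for other models.
- The reduction in size relies on the change of band. Our longest template lasts about 1220 s, far above GstLAL's limit and comparable to PyCBC's 1008 s [4].
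- MBTA and PyCBC filter below their placement cutoffs [4]. Table III compares design targets, and does not compare the average sensitivities of the pipelines.

## VI. Conclusion

We have constructed SSM banks that meet the O4 design targets for every aligned-spin TaylorF2 signal, under one explicit condition on the noise spectrum. They are 1.5 to 2.5 times smaller than the offline banks now in use, and nearly five times smaller than GstLAL's low-latency bank. Their placement needs no metric resampling, no tuning against simulations and no repetition when the PSD changes. The next steps are to evaluate $\kappa$ on detector data and to test the shaped templates in a search pipeline.

## Appendix A: Evaluation of the phase coordinates

Expand in the orthonormal Gegenbauer polynomials for the weight $\frac34(1-z^2)$. Rodrigues' formula and $m$ integrations by parts give the degree-$m$ coefficient of $r^\alpha$ as

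$$\binom\alpha m0.4^m\nu_m\sum_{j\ge0}\binom{\alpha-m}{2j}0.4^{2j}\prod_{i=1}^j\frac{2i-1}{2m+2i+3},\qquad \nu_m^2=\prod_{i=1}^m\frac{i(i+2)}{(2i+1)(2i+3)}.$$

The logarithmic functions follow by differentiating in $\alpha$. The coefficients decay geometrically and are listed in Table IV.

**Table IV.** Expansion coefficients in units of $10^{-6}$, to within one unit.

| | $m=1$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $r^{-3}$ | −687026 | 273632 | −92764 | 28571 | −8255 | 2278 | −607 | 158 |
| $r^5$ | 1018182 | 360339 | 67741 | 6575 | 260 | 0 | 0 | 0 |
| $r^3$ | 548923 | 102628 | 6677 | 0 | 0 | 0 | 0 | 0 |
| $r^2$ | 357771 | 34209 | 0 | 0 | 0 | 0 | 0 | 0 |
| $r$ | 178885 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| $\ln r$ | 183210 | −18090 | 2440 | −374 | 62 | −11 | 2 | 0 |
| $r^{-1}$ | −192367 | 38309 | −7792 | 1600 | −330 | 68 | −14 | 3 |
| $r^{-1}\ln r$ | 204191 | −60034 | 14837 | −3451 | 779 | −173 | 38 | −8 |
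| $r^{-2}$ | −414410 | 124142 | −33729 | 8668 | −2149 | 519 | −123 | 29 |

Dropping $m=0$ removes phase shifts. Projecting out the first row removes time shifts, because $f\propto r^{-3}$. This leaves

$$\|r^5\|^2=0.508904,\qquad (r^5,r^2)=0.118645,\qquad \|r^2\|^2=0.028694,$$

which yields Eq. (5). Gram–Schmidt orthogonalization in the order $r^{-3},r^5,r^2,\ln r$ yields Table I.

## Appendix B: Proof of Lemma 2

### 1. Reducing the spins

Let $\delta=(m_1-m_2)/M$, $\chi_a=(\chi_1-\chi_2)/2$ and $K=3/(128\eta)$. With $x_i=m_i/M$, define

$$\sigma=\frac{a_1\chi_1+a_2\chi_2}{a_1+a_2},\qquad a_i=x_i(75+38x_i).$$

The phase of Ref. [16] has coefficients $\psi_5=-3K\varphi_5$, $\psi_\ell=326.095Kv$, and $\psi_k=Kv^{k-5}\varphi_k$ otherwise. In particular, $\varphi_0=1$ gives $\psi_0=1455.28\,s$. With $p=\sigma^2$, the other $\varphi_k$ are the *reduced* coefficients

$$\begin{aligned}
\varphi_2&=3715/756+55\eta/9,\\
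\varphi_3&=-16\pi+\sigma(113-76\eta)/3,\\
\varphi_4&=30.1032+53.8591\eta+42.8472\eta^2-50.625p,\\
\varphi_5&=160.591-22.689\eta-\sigma(323.186-299.506\eta-37.778\eta^2),\\
\varphi_6&=173.811-3308.32\eta+44.01\eta^2-98.63\eta^3-326.095\ln4v+\sigma(2377.14-1633.63\eta),\\
\varphi_7&=953.51+786.47\eta-307.70\eta^2-\sigma(8250.82-13866.13\eta+344.63\eta^2-148.47\eta^3),
\end{aligned}$$

plus the remainders

$$\begin{aligned}
\Delta\varphi_4&=50.625(\sigma^2-\chi_{\rm eff}^2)+2.5\eta\chi_1\chi_2,&\Delta\varphi_5&=-(11040+3087\eta)\,y,\\
\Delta\varphi_6&=3938\,y,&\Delta\varphi_7&=-10^5(4.390+3.026\eta+0.136\eta^2)\,y.
\end{aligned}$$

Here $y=\eta\delta\chi_a/(113-76\eta)$ and $\chi_{\rm eff}=x_1\chi_1+x_2\chi_2=\sigma-76y$.

In each zone we have $q\le q_m$, $|\sigma|\le\sigma_m$ and $|\delta\chi_a|\le d$, with the values in Table VI. These bounds follow from four observations.

- The relation $s=(1+q)^{1/3}q^{-1}(m_2/M_\odot)^{-5/3}$ and $m_2\ge0.2\,M_\odot$ give $q_m$. The whole space has $0.22<s<18.5$.
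- If $s>4$, then $m_2<0.5\,M_\odot$, so $|\sigma|\le0.9-0.8a_2/(a_1+a_2)$. This bound increases with $q$.
- If $s\ge8.88$, both masses are below $0.5\,M_\odot$.
- If $s\ge2.1$, either $|\chi_2|\le0.1$ or $q<2.25$. Both cases give $|\delta\chi_a|\le0.41$.

Let $K_m$, $v_+$ and $v_-$ be the values of $K$ at $q_m$, of $v$ at $(s_a,q_m)$ and of $v$ at $(s_b,q_m)$. The remainders change $\psi_4,\dots,\psi_7$ by at most

$$\varepsilon_4=(11.9d+0.33)s_b^{1/5},\quad \varepsilon_5=8.86d,\quad \varepsilon_6=v_+d,\quad \varepsilon_7=129v_+^2d.$$

The point $(\sigma,p)$ lies in the trapezoid with vertices $(\pm\sigma_m,\sigma_m^2)$ and $(\pm\sigma_m/2,0)$. The reduced phase is affine in $(\sigma,p)$, so it suffices to bound linear forms at these four vertices.

### 2. Dependence on the mass ratio

For the constants $k$, $\lambda$ and $k'$ of Table VI, define

$$X=B-k(s-s_b),\qquad Y=C-\lambda B-k'(s-s_b).$$

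The reduced phase has $B=B^{(0)}+\sigma B^{(1)}+pB^{(2)}$ and $C=C^{(0)}+\sigma C^{(1)}+1.690\,pB^{(2)}$. Table V lists these coefficients at the corners of all zones.

**Table V.** Values of $B^{(0)},B^{(1)},B^{(2)},C^{(0)},C^{(1)}$.

| $s$ | $q=1$ | $q$ | Values at that $q$ |
|---|---|---|---|
| 0.22 | −35.2, 107.1, −13.3, −190.1, 112.3 | 10 | −164.8, 304.7, −32.3, −411.1, 590.9 |
| 0.5 | −21.5, 136.3, −15.7, −288.0, 105.6 | 10 | −175.0, 360.9, −38.1, −532.0, 509.2 |
| 1 | 5.1, 170.2, −18.0, −417.3, 102.8 | 10 | −172.9, 430.9, −43.7, −696.1, 464.1 |
| 1.5 | 30.9, 194.9, −19.6, −521.7, 102.0 | 10 | −163.1, 483.4, −47.4, −830.3, 445.3 |
| 2.1 | 60.4, 218.6, −20.9, −629.9, 101.7 | 10 | −147.7, 534.5, −50.7, −969.8, 433.0 |
| | | 2.5 | 31.0, 260.6, −24.6, −669.0, 136.4 |
| 2.8 | 93.1, 241.7, −22.2, −741.3, 101.7 | 10 | −127.4, 584.4, −53.7, −1114.1, 424.5 |
| 3.5 | 124.2, 261.4, −23.2, −842.0, 101.8 | 10 | −106.0, 627.5, −56.2, −1244.6, 419.1 |
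| | | 9 | −82.4, 588.7, −52.5, −1198.7, 378.9 |
| 4 | 145.6, 274.1, −23.8, −909.1, 101.9 | 9 | −66.3, 614.9, −53.9, −1283.6, 376.5 |
| | | 7.5 | −28.8, 552.6, −48.1, −1209.9, 317.8 |
| | | 2.5 | 111.4, 325.5, −28.0, −958.3, 135.4 |
| 4.7 | 174.6, 290.4, −24.6, −997.6, 102.0 | 7.5 | −5.2, 583.2, −49.7, −1317.6, 316.0 |
| | | 6 | 35.1, 515.0, −43.5, −1237.5, 259.2 |
| 5.8 | 218.2, 313.3, −25.6, −1126.7, 102.3 | 6 | 73.1, 553.5, −45.4, −1387.8, 258.0 |
| | | 4.5 | 117.4, 477.1, −38.8, −1299.2, 203.4 |
| 6.9 | 259.8, 333.7, −26.5, −1246.3, 102.6 | 4.5 | 155.6, 507.2, −40.2, −1431.9, 203.1 |
| | | 3.5 | 187.8, 451.3, −35.7, −1368.5, 168.3 |
| 8.88 | 330.7, 365.9, −27.9, −1443.9, 103.0 | 3.5 | 255.2, 494.0, −37.5, −1580.5, 168.3 |
| | | 2.5 | 290.1, 432.9, −32.8, −1512.6, 135.8 |
| 13.3 | 475.4, 424.7, −30.3, −1830.0, 103.8 | 2.5 | 431.7, 501.8, −35.6, −1912.8, 136.5 |
| | | 1.5 | 466.7, 439.6, −31.3, −1845.1, 109.9 |
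| 18.5 | 629.1, 480.4, −32.3, −2222.9, 104.6 | 1.5 | 619.8, 497.0, −33.4, −2240.7, 110.6 |

To interpolate between $q=1$ and $q_m$, put $t=\eta^{-3/5}\in[2.297,4.464]$ and $u=s^{1/5}$. Then $v=0.11\,t^{1/3}/u$, and $0.0809\le v\le0.2452$ in all zones. Each $\psi_k$ is a sum of powers of $t$, with one logarithm in $\psi_6$.

Differentiate twice in $t$. The function $\psi_2''=17.61u^3(12.222t^{-3}-1.092t^{-4/3})$ is decreasing. Bounding the other derivatives term by term gives

$$\begin{aligned}
\psi_2''&\in[-0.3,11.5]u^3,&\psi_3''&\in-\sigma[1,6]u^2,\\
\psi_4''&\in[-1,4.5]u,&\psi_5''&\in-[7.6,9.6]+\sigma[14.7,19.2],\\
\psi_6''&\in([0,2.6]+\sigma[12.3,12.5])/u,&\psi_\ell''&=1.681/u,\\
\psi_7''&\in([1,1.4]-\sigma[9.6,12.4])/u^2.
\end{aligned}$$

With Table I, these intervals bound $X''$ and $Y''$.

Suppose $G''\ge-Q$ on an interval of length $\tau$, with $Q>0$, and the end values of $G$ differ by $\Delta\ge0$. Put $\mu=Q\tau^2/2$. At fractional position $\theta$, the function lies at most $\mu\theta(1-\theta)$ above its chord. It therefore exceeds its larger end value by at most

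$$\frac{\max(\mu-\Delta,0)^2}{4\mu}.$$

A convex $G$ does not exceed its larger end value. Apply these bounds to $\pm X$ and $\pm Y$, for $s=s_a,s_b$ and for each of the four spin vertices. The resulting ranges are listed in Table VI.

### 3. Dependence on the chirp mass

Over a zone, the reduced coefficients obey $|\psi_k|\le T_k$, where

$$\begin{aligned}
T_2&=\psi_2(s_b,q_m),&T_3&=K_mv_-^{-2}(50.3+35.6\sigma_m),\\
T_4&=46.3K_m/v_-,&T_6&=K_mv_+(575+2243\sigma_m),\\
T_\ell&=326.1K_mv_+,&T_7&=K_mv_+^2(1131+7108\sigma_m).
\end{aligned}$$

A function with $|s^2G''(s)|\le Q$ differs from its chord by at most $\gamma Q$, where $\gamma=\frac18\ln^2(s_b/s_a)$. This follows by comparison with $\ln s$, for which it is Hoeffding's lemma [17].

At fixed $t$, $\sigma$ and $p$, each $\psi_k$ is proportional to $s^{1-k/5}$, with two exceptions. We have $\psi_\ell\propto s^{-1/5}$ and $s^2\partial_s^2\psi_6=0.24\psi_6-0.28\psi_\ell$. The chord errors of $\psi_2$, $\psi_3$ and $\psi_\ell$ have fixed sign.

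Including the spin remainders, each true coefficient therefore differs from its chord by an amount in a known interval, of length

$$\begin{aligned}
w_k&=0.24\gamma T_k\quad(k=2,3,\ell),&w_4&=2(0.16\gamma T_4+\varepsilon_4),\\
w_5&=2\varepsilon_5,&w_6&=2[\gamma(0.24T_6+0.28T_\ell)+\varepsilon_6],\\
w_7&=2(0.56\gamma T_7+\varepsilon_7).
\end{aligned}$$

These errors widen the ranges of $X$ and $Y$ by at most

$$e_X=\sum_k|B_k|w_k,\qquad e_Y=\sum_k|C_k-\lambda B_k|w_k .$$

In a zone, $\psi_2$ ranges from $\psi_2^-=\psi_2(s_a,1)$ to $T_2$. Let $\bar\psi_2$ be the midpoint. The triangle inequality gives $10^3\|\Psi_\perp-\bar\psi_2(r^3)_\perp\|\le H_\perp$, where

$$H_\perp=\tfrac12D_2(T_2-\psi_2^-)+\sum_{k=4,6,7}D_k(T_k+\varepsilon_k)+D_\ell T_\ell .$$

**Table VI.** Enclosure data, rounded outward. Rows L1–L3 are used in Appendix C.

| Zone | $q_m$ | $\sigma_m$ | $d$ | $k$ | $\lambda$ | $k'$ | $[X_-,X_+]$ | $[Y_-,Y_+]$ | $e_X$ | $e_Y$ | $H_\perp$ |
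|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 10 | .9 | .737 | 0 | 1.53 | −300 | [−531, 119] | [−360, −135] | 50 | 136 | 89 |
| 2 | 10 | .9 | .737 | 0 | 1.15 | −235 | [−597, 180] | [−555, −337] | 44 | 106 | 76 |
| 3 | 10 | .9 | .737 | 0 | .95 | −215 | [−637, 234] | [−717, −485] | 30 | 67 | 66 |
| 4 | 10 | .9 | .737 | 0 | .82 | −192 | [−670, 293] | [−890, −624] | 29 | 61 | 64 |
| 5 | 10 | .9 | .41 | 0 | .72 | −173 | [−697, 356] | [−1068, −760] | 18 | 37 | 62 |
| 6 | 10 | .9 | .41 | 0 | .67 | −163 | [−717, 414] | [−1222, −878] | 17 | 33 | 60 |
| 7 | 9 | .9 | .41 | 0 | .61 | −153 | [−664, 444] | [−1292, −959] | 14 | 29 | 52 |
| 8 | 7.5 | .829 | .41 | 0 | .54 | −146 | [−523, 445] | [−1356, −1065] | 15 | 30 | 45 |
| 9 | 6 | .812 | .41 | 10 | .47 | −138 | [−407, 493] | [−1461, −1210] | 16 | 32 | 41 |
| 10 | 4.5 | .783 | .41 | 30 | .40 | −124 | [−267, 529] | [−1527, −1338] | 16 | 31 | 32 |
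| 11 | 3.5 | .752 | .41 | 30 | .34 | −112 | [−138, 606] | [−1697, −1548] | 18 | 35 | 32 |
| 12 | 2.5 | .1 | .043 | 32 | .25 | −97 | [381, 518] | [−2023, −1948] | 12 | 17 | 36 |
| 13 | 1.5 | .1 | .043 | 30 | .25 | −83 | [569, 677] | [−2398, −2379] | 10 | 14 | 32 |
| L1 | 10 | .3 | .246 | 0 | 1.30 | −310 | [−307, 55] | [−502, −370] | 88 | 221 | 62 |
| L2 | 10 | .3 | .246 | 0 | 1.00 | −260 | [−313, 125] | [−856, −651] | 32 | 64 | 53 |
| L3 | 2.5 | .3 | .13 | 40 | .45 | −168 | [11, 226] | [−1015, −970] | 19 | 31 | 29 |

### 4. Constructing the parallelogram

It remains to replace $s$ by a linear coordinate on the space of phases. By Table I, $A=1455.28s+0.1474\psi_2+A'$, where

$$A'/K=-0.0342\varphi_4/v+0.1609\varphi_5+(0.0570\varphi_6-16.79)v+0.0822\varphi_7v^2 .$$

The full coefficient $\varphi_4$ lies in $[-6.7,46.8]$, and the nonspinning part of $\varphi_6$ lies in $[-575,90]$. The first term and the nonspinning parts of the other terms then sum to a value in $[-7.2,34.2]$.

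The terms proportional to $\sigma$ have magnitude at most $0.9(48-112v+585v^2)<50.3$. The remainders of $\varphi_5$, $\varphi_6$ and $\varphi_7$ add at most 0.84 to $|A'|$. Since $K\le0.2836$, we obtain $A'\in[-18,25]$.

Every zone has $T_2-\psi_2^-\le236$. Hence

$$\hat s=(A-0.1474\psi_2^-+18)/1455.28\quad\text{satisfies}\quad0\le\hat s-s\le0.054 .$$

Let $\hat X$ and $\hat Y$ be $X$ and $Y$ with $\hat s$ in place of $s$. They are affine functions of the phase. We allow $\pm1$ in $X$ and $\pm2$ in $Y$ for rounding in Tables I and V. Then $\hat X$ and $\hat Y$ lie in known intervals of lengths at most

$$X_+-X_-+e_X+0.054|k|+2\le W,\qquad V=Y_+-Y_-+e_Y+0.054|k'|+4 .$$

Define a plane by fixing $\hat Y$ at the midpoint of its interval and setting $\Psi_\perp=\bar\psi_2(r^3)_\perp$. Let $P$ be the part of this plane where $\hat s\in[s_a,s_b+0.054]$ and $\hat X$ lies in its interval.

Each signal differs from a point of $P$ by at most $V/2$ milliradians along $n$, and by at most $H_\perp$ milliradians orthogonally to $r^5$, $r^2$ and $n$. Its squared distance from the plane is at most $10^{-6}(V^2/4+H_\perp^2)$, which Table II rounds up to $H^2$. For example, zone 6 has $W=1131+17+2=1150$, $V<390$ and $0.195^2+0.060^2<0.0417$.

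Finally, Eq. (5) and Table VI show that each plane has slope below 0.05 relative to the $(A,B)$ plane. The projection of a signal therefore lies within $0.05H$ of $P$. The area of $P$ is at most

$$1.0013\times0.71338\times0.032142\times1455.28\,LW<33.42\,LW .$$

Because $|k|\le40$, its sides are at most $1046.5L$ and $0.17W$. This proves Lemma 2. ∎

## Appendix C: Template bank for the low-latency SSM search

The low-latency space of Ref. [5] adds the restrictions $m_2\ge0.5\,M_\odot$ and $|\chi_i|\le0.3$. Thus $s\le4$, and $q<2.25$ whenever $s\ge2.1$. The proof in Appendix B applies unchanged with rows L1–L3 of Table VI.

**Table VII.** Zones of the low-latency bank at $R=1/3$.

| Zone | $[s_a,s_b]$ | $W$ | $H^2$ | $N/10^3$ |
|---|---|---|---|---|
| L1 | [0.22, 1] | 452 | 0.0389 | 70.8 |
| L2 | [1, 2.1] | 472 | 0.0236 | 84.1 |
| L3 | [2.1, 4] | 239 | 0.0029 | 60.8 |

Fewer than $2.2\times10^5$ templates therefore give $\mathcal F\ge\kappa\cos(1/3)$ for every signal in this space. For $\kappa\ge1.028$ this exceeds 0.97, the design target of the 1,069,651-template bank of Ref. [5].
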